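\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Om}{\Omega}
\newcommand{\del}{\partial}
\newcommand{\adel}{\overline{\partial}}
\newcommand{\exd}{\mathrm{d}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\hs}{{\ast_h}}
\newcommand{\os}{{\ast_1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bf The Noncommutative K\"ahler Identities\\ by Comparison of Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of \'O Buachalla's K\"ahler identities for noncommutative K\"ahler
structures. They are obtained as homogeneous components of the single equation
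$e^{-L}\adel^\dagger e^{L}=ie^{-\Lambda}\del e^{\Lambda}$ and its conjugate. The proof uses
no coefficient calculation, no commutation relation between $L$ and $\Lambda$, and no
representation theory. The case of a deformed Hodge map follows by rescaling. In that case
two of the four identities must be read as identities between primitive components, and the
error term in the literal reading is determined exactly.
\end{abstract}

\section{Introduction}

Noncommutative K\"ahler structures, introduced by \'O Buachalla in \cite{OB}, have become a
basic tool in the geometry of quantum homogeneous spaces, with applications to vanishing
theorems \cite{OSV} and to spectral triples \cite{DOS}. The central result of the theory is
the generalisation of the K\"ahler identities \cite[Theorem 7.5]{OB}. It implies
proportionality of the Laplacians, the hard Lefschetz theorem, and lower bounds on
cohomology.

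The familiar classical proof by reduction to flat space \cite[\S 0.7]{GH} needs local
coordinates, and so is not available here. There are two established algebraic routes. The
first is that of Weil \cite{Weil}, \cite[Proposition 3.1.12]{HUY}, followed in
\cite{OB,OSV}. One evaluates each of $\Lambda\del$, $\del\Lambda$, and $\adel^\dagger$ on a
general Lefschetz component $L^j\alpha$, and checks that the resulting signs and factorials
agree. The second goes through $\mathfrak{sl}_2$. It rests on Hecht's identification of the
Hodge map, up to phases, with the Weyl element of $SL_2$ \cite[Chapter V]{Wells}; see also
\cite{Anthes,Schnell}. In the shortest form known to us, one proves the $\mathfrak{sl}_2$
relations, integrates the representation, identifies the Weyl element, shows that $\del$
generates a two-dimensional representation under the adjoint action, and computes the Weyl
element in that representation.

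The proof below keeps just one of these five steps, namely the factorisation of the Hodge
map through $e^Le^{-\Lambda}e^L$, and reads it off from the definition by three
substitutions. Since $\del$ commutes with $L$, the factorisation can be rearranged to give
\[
e^{-L}\,\adel^\dagger\,e^{L}\;=\;i\,e^{-\Lambda}\,\del\,e^{\Lambda}.
\]
The left side has components of degrees $-1,1,3,\dots$, and the right side has components of
degrees $1,-1,-3,\dots$. The two degrees they share give two of the K\"ahler identities, and
the other two are their conjugates. In particular, we never need to know $[L,\Lambda]$, or
that $[\Lambda,[\Lambda,\del]]=0$, or how $\Lambda$ acts on $L^j\alpha$.

The argument has three antecedents. The factorisation is the standard expression for the
Weyl element, and our substitutions are the classical action of $SL_2$ on binary forms.
Conjugation of the differential by exponentials of $L$ and $\Lambda$ appears in Cavalcanti's
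work on symplectic manifolds \cite{Cav}, where the commutation relations are an input.
Separating an operator equation by degree is used in the Clifford algebra approach to the
classical identities \cite{Hos}. What we have not found elsewhere is the derivation of the
identities from the displayed equation.

One point in the statement of \cite[Theorem 7.5]{OB} needs correction. For Hodge parameter
$h\neq1$, all four identities are asserted there on primitive forms. The two involving $L$
are obtained by taking adjoints on the space of primitive forms, which gives equality only
of primitive components. We prove them in this sense, and show that the literal reading is
false whenever $h\ne1$ and the complex dimension is at least two.

Section 2 sets up the objects appearing in the theorem. In Section 3 the Hodge map is
factorised in {\bf Lemma \ref{factor}}, the K\"ahler identities are proved in
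{\bf Theorem \ref{main}}, and the error term just mentioned is found in
{\bf Proposition \ref{defect}}. Section 4 checks that our hypotheses cover the quantum
homogeneous spaces of \cite{OB}, and recovers the consequences for cohomology. The
definitions are those of \cite{OB}, but none of its results is assumed.

\section{Preliminaries on K\"ahler Structures}

This section contains the material needed to state the theorem. It is standard, and the
proofs are included for completeness.

\subsection{Hermitian and K\"ahler Structures}

Let $(\Om^\bullet,\exd)$ be a differential $*$-calculus of total dimension $2n$. Thus
$\Om^\bullet=\bigoplus_{k=0}^{2n}\Om^k$ is a differential graded algebra over $\bC$,
generated by $\Om^0$ and $\exd\Om^0$, with $\Om^{2n}\neq0$. It carries a conjugate-linear
involution which commutes with $\exd$ and satisfies
$(\omega\wedge\nu)^*=(-1)^{kl}\nu^*\wedge\omega^*$, for $\omega\in\Om^k$, $\nu\in\Om^l$. A
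{\em complex structure} is an algebra bigrading $\Om^k=\bigoplus_{a+b=k}\Om^{(a,b)}$ such that
$(\Om^{(a,b)})^*=\Om^{(b,a)}$ and $\exd=\del+\adel$, where $\del$ and $\adel$ have bidegrees
$(1,0)$ and $(0,1)$.

\begin{defn}
An {\em Hermitian structure} consists of a complex structure and a central form
$\kappa=\kappa^*\in\Om^{(1,1)}$ such that, for $L:=\kappa\wedge(\cdot)$, the map
$L^{n-k}:\Om^k\to\Om^{2n-k}$ is bijective whenever $0\le k\le n$. It is {\em K\"ahler} if
$\exd\kappa=0$.
\end{defn}

In the K\"ahler case $\del\kappa=\adel\kappa=0$, and so $L$ commutes with $\del$ and $\adel$.
The spaces of {\em primitive forms} are $P^k:=\Om^k\cap\ker L^{n-k+1}$ for $k\le n$, and
$P^k:=0$ for $k>n$. Their sum $P^\bullet$ is stable under the involution, and is the direct
sum of the spaces $P^{(a,b)}:=P^\bullet\cap\Om^{(a,b)}$.

\begin{lem}\label{lefschetz}
We have $\Om^\bullet=\bigoplus_{k=0}^n\bigoplus_{j=0}^{n-k}L^jP^k$, and $L^j$ is injective on
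$P^k$ for $j\le n-k$.
\end{lem}

\begin{proof}
Injectivity is clear. For $k\le n$, the composite
$L^{n-k+1}\circ L:\Om^{k-2}\to\Om^{2n-k+2}$ is bijective, so $\Om^k=P^k\oplus L\Om^{k-2}$.
Induction gives the decomposition of $\Om^k$, and $L^{n-k}$ transports it to $\Om^{2n-k}$.
\end{proof}

\subsection{Hodge Maps}

Let $C$ be the operator acting on $\Om^{(a,b)}$ by the scalar
$c_{a,b}:=(-1)^{k(k+1)/2}\,i^{a-b}$, where $k=a+b$. Since $c_{a+1,b+1}=-c_{a,b}$ and
$c_{a+1,b}\,c_{a,b}=(-1)^{k+1}i^{2(a-b)+1}=-i$, we have
\begin{equation}\label{signs}
CL=-LC,\qquad C\del C=-i\del .
\end{equation}
For $h>0$, put $[r]_h:=h^{r-1}+h^{r-3}+\dots+h^{1-r}$ and $[r]_h!:=[1]_h\cdots[r]_h$, with
$[0]_h=0$ and $[0]_h!=1$.

\begin{defn}
The {\em Hodge map} with {\em Hodge parameter} $h$ is the linear map given by
\begin{equation}\label{hodge}
\hs\Big(\frac{L^j\alpha}{[j]_h!}\Big)=c_{a,b}\,\frac{L^{m-j}\alpha}{[m-j]_h!},
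\qquad \alpha\in P^{(a,b)},\quad m=n-a-b,\quad 0\le j\le m.
\end{equation}
\end{defn}

It sends $\Om^k$ to $\Om^{2n-k}$. Its square on $\Om^k$ is $(-1)^k$, because
$c_{a,b}^2=(-1)^{a+b}$, and it commutes with the involution, because
$\overline{c_{a,b}}=c_{b,a}$.

\subsection{Inner Products and Adjoints}\label{adjoints}

From now on we fix a linear functional $\int:\Om^\bullet\to\bC$, vanishing on exact forms and
on forms of degree less than $2n$, such that
\[
\la\omega,\nu\ra:=\int\omega\wedge\hs(\nu^*)
\]
is an inner product. This includes the setting of \cite[\S 7]{OB}, as we verify in
Section \ref{qhs}.

\begin{lem}
The operators $L$, $\del$, and $\adel$ have the adjoints
\begin{equation}\label{adj}
\Lambda:=L^\dagger=\ast_h^{-1}L\,\hs,\qquad
\del^\dagger=-\hs\,\adel\,\hs,\qquad
\adel^\dagger=-\hs\,\del\,\hs .
\end{equation}
\end{lem}

\begin{proof}
The first formula holds because $\kappa$ is central and real. Next,
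$\Om^{2n}=L^n\Om^0=\Om^{(n,n)}$. So for $\rho$ of pure bidegree, at most one of
$\int\del\rho$ and $\int\adel\rho$ is nonzero, and as their sum is zero, both vanish. For
$\omega\in\Om^k$ and $\nu\in\Om^{k+1}$, the Leibniz rule now gives
\[
\la\adel\omega,\nu\ra=-(-1)^k\int\omega\wedge\adel\,\hs(\nu^*)
=-\int\omega\wedge\ast_h^2\,\adel\,\hs(\nu^*)=\la\omega,-\hs\,\del\,\hs\nu\ra .
\]
The same calculation applies with $\del$ and $\adel$ interchanged.
\end{proof}

By \eqref{hodge}, the operator $L\hs$ annihilates $P^\bullet$, and hence so does $\Lambda$.
Therefore the decomposition $\Om^\bullet=P^\bullet\oplus L\Om^\bullet$ is orthogonal, and
$\ker\Lambda=(L\Om^\bullet)^\perp=P^\bullet$.

\section{The K\"ahler Identities}

We now prove the main theorem. In this section the Hermitian structure is K\"ahler, unless
stated otherwise.

\subsection{A Factorisation of the Hodge Map}

The operators $L$ and $\Lambda$ have degrees $2$ and $-2$, so their exponentials are finite
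sums.

\begin{lem}\label{factor}
Let $h=1$ and $W:=e^Le^{-\Lambda}e^L$. Then $\os=WC=CW^{-1}$.
\end{lem}

\begin{proof}
For $\alpha\in P^{(a,b)}$, $m=n-a-b\geq 0$, and $x,y\in\bC$, put
\[
\alpha(x,y):=\sum_{j=0}^m x^{m-j}y^j\,\frac{L^j\alpha}{j!}.
\]
By Lemma \ref{lefschetz} these forms span $\Om^\bullet$. Writing $c=c_{a,b}$, we have
\[
\os\alpha(x,y)=c\,\alpha(y,x),\qquad
C\alpha(x,y)=c\,\alpha(x,-y),\qquad
e^{\pm L}\alpha(x,y)=\alpha(x,y\pm x).
\]
The first rule is \eqref{hodge}, and the second follows from $CL=-LC$. The third is
polynomial in $x$, and holds for $x\ne0$ because then $\alpha(x,y)=x^me^{(y/x)L}\alpha$.

Since $e^{-\Lambda}=\ast_1^{-1}e^{-L}\os$, it follows that
$e^{-\Lambda}\alpha(x,y)=\alpha(x-y,y)$. Thus $W$ acts by
\[
\alpha(x,y)\;\longmapsto\;\alpha(x,x+y)\;\longmapsto\;\alpha(-y,x+y)\;\longmapsto\;
\alpha(-y,x).
\]
Comparing with the first two rules, we see that $WC=\os$ and $\os W=C$.
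\end{proof}

\subsection{Proof of the Identities}

\begin{thm}\label{main}
For a K\"ahler structure, consider the identities
\begin{align}
[L,\del^\dagger]&=i\adel, & [L,\adel^\dagger]&=-i\del, \label{KL}\\
[\Lambda,\del]&=i\adel^\dagger, & [\Lambda,\adel]&=-i\del^\dagger. \label{KLam}
\end{align}
\begin{enumerate}
\item If $h=1$, then all four hold on $\Om^\bullet$.
\item For every $h>0$, the identities \eqref{KLam} hold on $P^\bullet$, and the identities
\eqref{KL} hold on $P^\bullet$ after orthogonal projection onto $P^\bullet$.
\end{enumerate}
\end{thm}

\begin{proof}
Conjugation by the involution fixes $L$, $\hs$, and $\Lambda$, interchanges $\del$ and
$\adel$, and sends $i$ to $-i$. It therefore interchanges the two identities in each row, and
it is enough to prove one from each.

1. By \eqref{adj}, Lemma \ref{factor}, and \eqref{signs},
\[
\adel^\dagger=-(WC)\,\del\,(CW^{-1})=i\,W\del\,W^{-1}.
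\]
Since $e^L$ commutes with $\del$, this says that
\begin{equation}\label{master}
e^{-L}\,\adel^\dagger\,e^{L}=i\,e^{-\Lambda}\,\del\,e^{\Lambda},
\end{equation}
or, on expanding the exponentials,
\[
\adel^\dagger-[L,\adel^\dagger]+(\text{terms of degree}\ge3)
\;=\;i\del-i[\Lambda,\del]+(\text{terms of degree}\le-3).
\]
The components of degree $1$ give $[L,\adel^\dagger]=-i\del$, and those of degree $-1$ give
$[\Lambda,\del]=i\adel^\dagger$. Note that only the formulae \eqref{adj} were used, and not
the inner product itself.

2. Let $\alpha\in P^k$ and $m=n-k\geq 0$. Write $\del\alpha=\beta+L\gamma$, with
$\beta\in P^{k+1}$ and $\gamma\in\Om^{k-1}$. Then $L^{m+2}\gamma=\del L^{m+1}\alpha=0$, so
$\gamma$ is primitive too. As $\Lambda\alpha=\Lambda\beta=0$,
\[
\hs\big([\Lambda,\del]-i\adel^\dagger\big)\alpha
=L\,\hs(L\gamma)+(-1)^{k+1}i\,\del\,\hs(\alpha).
\]
By \eqref{hodge}, both $\hs(L\gamma)$ and $\hs(\alpha)$ depend on $h$ only through the common
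factor $1/[m]_h!$. The expression vanishes for $h=1$ by part 1, and hence vanishes for all
$h$. This proves \eqref{KLam} on $P^\bullet$. Finally, for $\alpha,\alpha'\in P^\bullet$,
\[
\la[L,\adel^\dagger]\alpha,\alpha'\ra=\la\alpha,-[\Lambda,\adel]\alpha'\ra
=\la\alpha,i\del^\dagger\alpha'\ra=\la-i\del\alpha,\alpha'\ra,
\]
which is the assertion about \eqref{KL}.
\end{proof}

\begin{rem}
In part 1, closedness of $\kappa$ was used only to commute $e^L$ past $\del$. For an
arbitrary Hermitian structure, $\lambda:=[\del,L]=\del\kappa\wedge(\cdot)$ commutes with $L$,
so $e^L\del e^{-L}=\del-\lambda$. Hence \eqref{master} holds with $\del-\lambda$ in place of
$\del$, and its component of degree $1$ is
\[
[L,\adel^\dagger]=-i\big(\del+[\Lambda,\lambda]\big).
\]
Thus the same proof gives the noncommutative form of Demailly's Hermitian identity
\cite{Dem}. For Weil's method applied to a non-closed form, see \cite{CW}.
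\end{rem}

\subsection{Necessity of the Projection}

The next result, which is not needed for Theorem \ref{main}, determines exactly when the
projection in part 2 can be omitted.

\begin{prop}\label{defect}
For $\alpha\in P^k$ and $m=n-k\geq 0$, we have
\[
[L,\adel^\dagger]\alpha+i\del\alpha
=\frac{[m+1]_h-[m]_h-1}{[m+1]_h}\,L\adel^\dagger\alpha,
\]
together with the conjugate formula. Consequently, \eqref{KL} holds on all of $P^\bullet$
without projection if and only if $h=1$ or $n\le1$.
\end{prop}

\begin{proof}
By \eqref{hodge}, $L\hs(L\alpha)=[m]_h\hs(\alpha)$, that is, $\Lambda L\alpha=[m]_h\alpha$.
Taking the adjoint of $[L,\adel]=0$ shows that $\Lambda$ commutes with $\adel^\dagger$. So
$\adel^\dagger\alpha\in P^{k-1}$, and \eqref{KLam} gives
\[
\Lambda\big(L\adel^\dagger\alpha-\adel^\dagger L\alpha+i\del\alpha\big)
=\big([m+1]_h-[m]_h-1\big)\,\adel^\dagger\alpha .
\]
Thus the two sides of the proposed formula have the same image under $\Lambda$. By Theorem
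\ref{main} both are orthogonal to $P^\bullet=\ker\Lambda$, and so they are equal.

Now
\[
[m+1]_h-[m]_h=\frac{h^{m+1/2}+h^{-m-1/2}}{h^{1/2}+h^{-1/2}},
\]
which equals $1$ precisely when $h=1$ or $m=0$. Since $L$ is injective on $\Om^{k-1}$, the
error term vanishes precisely when $h=1$, or $k=n$, or $\adel^\dagger\alpha=0$. If $n\le1$,
then $k=n$ or $k=0$, so it always vanishes. If $n\ge2$, choose $f\in\Om^0$ with
$\alpha:=\adel f\ne0$. Such an $f$ exists, since otherwise conjugation would give
$\exd\Om^0=0$, and so $\Om^\bullet=\Om^0$. Then $\alpha\in\Om^1=P^1$ and
$\la f,\adel^\dagger\alpha\ra=\la\alpha,\alpha\ra\ne0$, so the error term is nonzero if
$h\neq1$.
\end{proof}

\section{Quantum Homogeneous Spaces}\label{qhs}

We finish by returning to the setting of \cite{OB}. The arguments in this section are the
usual ones, and no novelty is claimed for them.

\subsection{The Inner Product}

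Let $G$ be a compact quantum group algebra, with counit $\varepsilon$ and Haar functional
$\mathbf h$, so that $\mathbf h(uv^*)$ is an inner product on $G$. Let $M\subseteq G$ be a
quantum homogeneous space, and $M^+:=M\cap\ker\varepsilon$. The standing assumptions of
\cite[\S 7]{OB} include the following.
\begin{enumerate}
\item The $*$-calculus $\Om^\bullet$ over $M$ and its bigrading are left $G$-covariant, the
form $\kappa$ is coinvariant, and $V:=\Om^\bullet/M^+\Om^\bullet$ is finite-dimensional.
\item Put $g(\omega,\nu):=\hs(\omega\wedge\hs(\nu^*))\in M$ for forms of equal degree, and
$g(\omega,\nu):=0$ for forms of different degrees. Then $\varepsilon\circ g$ descends to an
inner product on $V$.
\item The functional $\int$, equal to $\mathbf h\circ\hs$ on $\Om^{2n}$ and zero in lower
degrees, vanishes on exact forms.
\end{enumerate}
By Takeuchi's theorem \cite[Theorem 1]{Tak}, the comodule map
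\[
U:\Om^\bullet\to G\otimes V,\qquad \omega\mapsto\omega_{(-1)}\otimes[\omega_{(0)}],
\]
is injective. The operators $L$, $\hs$, $\del$, $\adel$ are comodule maps, and covariance
gives
\[
\la\omega,\nu\ra=\mathbf h\big(g(\omega,\nu)\big)
=\mathbf h\big(\omega_{(-1)}\nu_{(-1)}^*\big)\,
\varepsilon\big(g(\omega_{(0)},\nu_{(0)})\big).
\]
So $\la\cdot,\cdot\ra$ is the pullback along $U$ of the inner product of $G\otimes V$. The
hypotheses of \S\ref{adjoints} therefore hold, and Theorem \ref{main} applies.

\subsection{Laplacians and Cohomology}

Write $\{A,B\}:=AB+BA$, and $\Delta_D:=\{D,D^\dagger\}$ for $D=\exd,\del,\adel$.

\begin{cor}
For a K\"ahler structure as above, with $h=1$, we have
$\Delta_\exd=2\Delta_\del=2\Delta_{\adel}$, and
\[
H^k_\exd\simeq\bigoplus_{a+b=k}H^{(a,b)}_\del\simeq\bigoplus_{a+b=k}H^{(a,b)}_{\adel}.
\]
Moreover, for $0\le k\le n$, the map $L^{n-k}:H^k_\exd\to H^{2n-k}_\exd$ is bijective and
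$H^{2k}_\exd\ne0$.
\end{cor}

\begin{proof}
Theorem \ref{main} gives
\begin{align*}
i\{\del,\adel^\dagger\}&=\{\del,[\Lambda,\del]\}=[\Lambda,\del^2]=0,\\
i(\Delta_{\adel}-\Delta_\del)&=\{\adel,[\Lambda,\del]\}+\{\del,[\Lambda,\adel]\}
=[\Lambda,\{\del,\adel\}]=0,\\
[L,\Delta_{\adel}]&=\{\adel,[L,\adel^\dagger]\}=-i\{\adel,\del\}=0.
\end{align*}
The first line and its conjugate show that $\Delta_\exd=\Delta_\del+\Delta_{\adel}$, and the
second then gives proportionality. The embedding $U$ shows that each isotypic component of
$\Om^\bullet$ is finite-dimensional. All our operators preserve these components, so
finite-dimensional linear algebra identifies the cohomology of $D$ with $\ker\Delta_D$. The
three kernels coincide and are bigraded, which gives the decompositions. By the third line,
the bijection $L^{n-k}:\Om^k\to\Om^{2n-k}$ restricts to a bijection of harmonic forms, and the
nonzero form $\kappa^k=L^k1$ is harmonic.
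\end{proof}

\end{document}
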